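\documentclass{article}
\usepackage{amsmath,amssymb,mathtools,amsthm,enumerate}
\usepackage[a4paper]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\ee}{\varepsilon}
\newcommand{\Green}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\W}{\mathbf W}
\newcommand{\one}{\mathbf 1}
\newcommand{\pp}{\mathfrak p}
\newcommand{\ulim}{\underline u}
\DeclareMathOperator{\Cp}{cap}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title{Good measures for local and nonlocal quasilinear equations\\ with singular potentials and general absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}
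\maketitle

\begin{abstract}
We determine the finite nonnegative measures $\mu$ for which the Dirichlet problem $Lu+g(x,u)=\mu$ has a solution. Here $L$ is a local or nonlocal operator of $p$-Laplace type with measurable coefficients, $0<s\le 1$ and $1<p<n/s$. The term $g$ is nondecreasing in $u$, obeys no growth or convexity condition, and need only be quasi-integrable in $x$. The largest good measure below $\mu$ is $\Theta^{p-1}\mu$, where $\Theta(x)$ is given by a Wiener-type integral test at $x$. The main tool is a nonlinear Fatou--Na\"im--Doob theorem for quotients of solutions. For the Schr\"odinger operator $(-\Delta_p)^s+V$ the test is explicit in $V$ and $\mu$. It shows that the description of good measures by a fixed set of incompatible points, valid for $p=2$, fails for every $p\ne2$.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and outline of results}

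This paper concerns the solvability of
\begin{equation}\tag{P}\label{P}
\begin{dcases}
Lu+g(x,u)=\mu & \text{in }\Omega,\\
u=0&\text{on }\partial\Omega\ (\text{resp. in }\Omega^c).
\end{dcases}
\end{equation}
The set $\Omega\subset\R^n$, $n\ge2$, is open and bounded, and $\mu\neq0$ is a finite nonnegative measure on $\Omega$. The model operator is $L=(-\Delta_p)^s$, where $0<s\le1$, $p>1$ and
\[
\alpha:=n-sp>0 .
\]
The model absorption is $V(x)u^{p-1}$ with a singular potential $V\ge0$, but $V(x)u^q$, $V(x)(e^u-1)$ and their sums are also allowed. A measure is \emph{good} if \eqref{P} has a solution.

B\'enilan and Brezis \cite{BB} discovered that some measures are not good. For $L=-\Delta$, the good measures were found by Baras and Pierre \cite{BP} for powers and by V\'azquez \cite{Va} for the exponential in the plane. Brezis, Marcus and Ponce \cite{BMP} proved that there is a largest good measure below $\mu$, the \emph{reduced measure}, and asked for formulas for it in cases of exponential growth. Klimsiak \cite{K1} carried their theory over to Dirichlet operators. Weighted absorptions are studied in \cite{SV}.

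For the linear equation $Lu+Vu=\mu$ everything is decided by the set $Z$ of points $x$ at which $\delta_x$ is not good: a solution exists exactly when $\mu(Z)=0$. This was proved by Orsina and Ponce \cite{OP} for the Laplacian, and by G\'omez-Castro and V\'azquez \cite{GV} for fractional Laplacians and potentials with finitely many singular points. Klimsiak \cite{K2} treated Dirichlet operators with smooth measures as potentials. The paper \cite{GV} is our starting point. It closes by asking for more general kernels, more general potentials and nonlinear terms of order zero.

Much less is known if $L$ is nonlinear. Already for $-\Delta_pu+u^q=\mu$ the necessary conditions of \cite{BV} and the sufficient ones of \cite{BNV} do not match. For $s<1$, sufficient conditions are given in \cite{Gk}. We prove one necessary and sufficient condition, and one formula for the reduced measure, for all $s$, $p$ and $g$ as above.

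\paragraph{Solutions and potentials.} As there is no Green kernel, we work with limits of approximations, in the spirit of \cite{KMS}. Fix $R\ge1$ with $\Omega\subset B_R(0)$ and put $U_0=B_{2R}(0)$, $U=B_{20R}(0)$. For a bounded open set $O$ and $f\in L^\infty(O)$, let $\Green_O(f)\in W^{s,p}_0(O)$ be the energy solution of $Lu=f$. Weak convergence of measures is always tested against $C(\overline\Omega)$.

\begin{definition}\label{def}
A function $u$ is a \emph{limit solution in $O\supset\Omega$ with data $(\mu,\nu)$} if $u=\lim_j\Green_O(\mu_j-\nu_j)$ a.e., where $\mu_j,\nu_j\in L^\infty_+(\Omega)$, $\mu_j\rightharpoonup\mu$ and $\nu_j\rightharpoonup\nu$. A \emph{solution of \eqref{P}} is a function $u\ge0$ with $g(\cdot,u)\in L^1(\Omega)$ which is a limit solution in $\Omega$ with data $(\mu,g(\cdot,u))$. A \emph{potential of $\mu$} is an a.e.\ limit $v$ of $1+\Green_U(\mu_j)$, with $\mu_j$ as before.
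\end{definition}

For the Laplacian and the restricted fractional Laplacian in a smooth domain, weak continuity of the Green operator shows that these are the solutions used in \cite{BMP,GV}. Potentials always exist, by Lemma~\ref{lem:compact}. Uniqueness for the local $p$-Laplacian with measure data has just been announced \cite{U1,U2}. We do not use it, and our results hold for every choice of $v$.

\subsection{Outline of results}

\paragraph{The test.} Write
\[
w(x,r)=\Big(\frac{\mu(B_r(x))}{r^\alpha}\Big)^{\frac1{p-1}},\qquad
\W(x,r)=\int_r^\infty w(x,\rho)\frac{d\rho}\rho .
\]
Then $\W\mu(x)=\W(x,0)$ is the Wolff potential, and we set $S=\{\W\mu=\infty\}$. For measurable $V:\Omega\to[0,\infty]$, extended by zero, define
\[
\Cp_V(B)=\inf_{F\subset B}\Big\{\Cp(F)+\int_{B\setminus F}V\,dy\Big\},
\]
where $\Cp$ is the $W^{s,p}$ capacity \eqref{cap}. For $x\in S$ let
\begin{equation}\label{test}
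\cT_V(x)=\int_0^1\frac{\Cp_V(B_r(x))}{r^{n-sp}}\Big(\frac{\W(x,r)}{w(x,r)}\Big)^{p-2}\frac{dr}r .
\end{equation}
A set $E$ is \emph{$\mu$-thin} at $x$ if this integral converges with $\Cp(E\cap B_r(x))$ in place of $\Cp_V(B_r(x))$. Finiteness of $\cT_V(x)$ is unaffected if $V$ is multiplied by a positive constant or changed on such a set.

\paragraph{Solvability and the reduced measure.} Let $v$ be a potential of $\mu$. Put $\Theta=1$ off $S$ and, for $x\in S$,
\begin{equation}\label{Theta}
\Theta(x)=\sup\{\theta\in(0,1):\cT_{V_\theta}(x)<\infty\},\qquad V_\theta=\frac{g(\cdot,\theta v)}{v^{p-1}},
\end{equation}
with $\sup\emptyset=0$. Our main result, Theorem~\ref{thm:main}, states that the reduced measure is
\[
\mu_r=\Theta^{p-1}\mu .
\]
In particular, \emph{\eqref{P} has a solution if and only if $\Theta=1$ $\mu$-a.e.} If $g$ is truncated and the truncation is then removed, the part of the absorption that concentrates is exactly $\mu-\mu_r$.

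\paragraph{Quotients of solutions.} The proof rests on Theorem~\ref{thm:fatou}. If $u\ge0$ is a limit solution and $Lu$ has density $h$ with respect to $\mu=Lv$, then for $\mu$-a.e.\ $x\in S$ and all $\ee>0$
\[
\big\{|u/v-h(x)^{1/(p-1)}|>\ee\big\}\quad\text{is $\mu$-thin at }x .
\]
For the Laplacian this is the interior Fatou--Na\"im--Doob theorem \cite{Do}. For the local $p$-Laplacian and a Dirac mass, a result of this type is in \cite{LMQZ}.

\paragraph{Singular potentials and the set $Z$.} If $g$ is doubling in $u$, then $v$ can be replaced by $\W\mu$ and $\Theta$ takes only the values $0$ and $1$ (Corollary~\ref{cor:doubling}). For instance,
\[
Lu+Vu^{p-1}=\mu\ \text{ is solvable}\iff \cT_V<\infty\quad\mu\text{-a.e.\ on }S .
\]
For $p=2$ the integral \eqref{test} does not involve $\mu$, which explains the role of $Z$ in the linear theory. Theorem~\ref{thm:noZ} shows that no set can play this role when $p\ne2$.

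\paragraph{Comments.} The one deep result that we import is the two-sided Wolff estimate \cite{KM,KMS,KLL}. The quantity $\Cp_V$ is a variant of the capacity of Dal Maso and Mosco \cite{DM}. Treating an absorption as a Schr\"odinger potential and then applying a relative Fatou theorem is an idea from the theory of boundary traces for the Laplacian, see \cite{Ma}. Here linearity is replaced by homogeneity, which yields a finite weighted energy for the quotient $u/v$ (Lemma~\ref{lem:energy}).

\subsection{Hypotheses on $L$ and $g$}

Let $a(\xi)=|\xi|^{p-2}\xi$. The operator is defined by
\[
\langle Lu,\varphi\rangle=\cE(u,\varphi)=\int_X a(Du)\cdot D\varphi\,dm,\qquad \cE(\varphi):=\cE(\varphi,\varphi),
\]
in one of two ways.

(i) If $s<1$, then $X=\R^n\times\R^n$, $Du=u(x)-u(y)$ and $dm=\mathbb K(x,y)\,dx\,dy$, where $\mathbb K\asymp|x-y|^{-n-sp}$ is symmetric and measurable.

(ii) If $s=1$, then $X=\R^n$, $dm=dx$ and $Du=\mathbb A(x)\nabla u$, where $\mathbb A$ is a measurable matrix with $\mathbb A$ and $\mathbb A^{-1}$ bounded.

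To treat both cases together we regard $X$ in (ii) as the diagonal, so that the two \emph{endpoints} $x,y$ coincide. For $E\subset\R^n$, $E^*\subset X$ is the set where at least one endpoint lies in $E$. The space $W^{s,p}_0(O)$ is the closure of $C_c^\infty(O)$ in $W^{s,p}(\R^n)$. For measurable $E$,
\begin{equation}\label{cap}
\Cp(E)=\inf\{\cE(\zeta):\zeta\in W^{s,p}(\R^n),\ 0\le\zeta\le1,\ \zeta=1\text{ a.e.\ in }E\}.
\end{equation}

On $g:\Omega\times\R\to[0,\infty)$ we assume:
\begin{enumerate}[\rm(g1)]
\item $g$ is measurable in $x$, continuous and nondecreasing in $u$, and vanishes for $u\le0$.
\item For all $\tau,\ee>0$ there is a set $F$ with $\Cp(F)<\ee$ and $g(\cdot,\tau)\in L^1(\Omega\setminus F)$.
\end{enumerate}
The quasi-integrability (g2) permits arbitrary blow-up on a compact polar set, and so covers the potentials of \cite{GV}. Without some condition of this kind, even $-\Delta u+Vu=1$ may have no solution \cite[Section 1]{OP}.

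Constants $c,C$ may depend on $L$, $R$ and $\mu(\Omega)$.

\section{Preliminary estimates}

Capacity is subadditive, $\Cp(B_r)\le Cr^\alpha$, and $|E|^{\alpha/n}\le C\Cp(E)$ by Sobolev's inequality. Hence, if $0\le\eta\le1$ and $|\nabla\eta|\le C/r$,
\begin{equation}\label{cutoff}
\int_{E^*}|D\eta|^p\,dm\le Cr^{-sp}|E|\le C\Cp(E)\big(\Cp(E)/r^{\alpha}\big)^{sp/\alpha}.
\end{equation}
Sobolev's inequality also gives $\cE(\eta\zeta)\le C_\eta\cE(\zeta)$ for fixed $\eta\in C_c^\infty$. We write $\vartheta=(p-1)s/\alpha$, and $T_k$ for truncation at $\pm k$.

\subsection{Energy solutions and their limits}

We use the comparison principle freely. For $u=\Green_O(f)$ and bounded $0\le\varphi\in W^{s,p}(\R^n)$, Kato's inequalities read
\begin{equation}\label{kato}
\cE(u_+,\varphi)\le\int_{\{u>0\}}f\varphi,\qquad
\cE(\min(u,k),\varphi)\ge\int_{\{u<k\}}f\varphi ,
\end{equation}
the second one for $\varphi\in C_c^\infty(O)$. They follow by testing with $\varphi\min(1,iu_+)$ and $\varphi\min(1,i(k-u)_+)$ and using Fatou's lemma as $i\to\infty$.

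\begin{lemma}\label{lem:compact}
Let $u_j=\Green_O(f_j)$ with $\|f_j\|_{L^1}\le M$. Along a subsequence, $u_j\to u$ and $Du_j\to Du$ a.e., where $u$ is finite a.e., $T_ku\in W^{s,p}_0(O)$ and
\begin{equation}\label{trunc}
\cE(T_ku)\le\int|Du|^{p-1}|DT_ku|\,dm\le kM .
\end{equation}
Moreover, $|Du_j|^{p-1}|D\eta|$ converges in $L^1(m)$ for each $\eta\in C_c^\infty(\R^n)$. In particular, a limit solution with data $(\mu,\nu)$ satisfies $\cE(u,\eta)=\int\eta\,d(\mu-\nu)$ for $\eta\in C_c^\infty(O)$.
\end{lemma}

\begin{proof}
Testing with $T_ku_j$ gives \eqref{trunc} for $u_j$, whence
\begin{equation}\label{weak}
|\{|u_j|>k\}|\le C(Mk^{1-p})^{n/\alpha}.
\end{equation}
The compact embedding yields a.e.\ convergence. If $s=1$, then $Du$ is defined through the truncations, and the a.e.\ convergence of the gradients is classical \cite{B6,DMOP}. Fatou's lemma gives \eqref{trunc}.

By H\"older's inequality, \eqref{cutoff} and \eqref{weak}, the integral of $|Du_j|^{p-1}|D\eta|$ over the set $\{k<\max(|u_j(x)|,|u_j(y)|)\le2k\}$ is at most $Ck^{-\vartheta}$. Where this maximum is at most $k$, $Du_j$ is bounded in $L^p(m)$. Vitali's theorem applies.
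\end{proof}

\subsection{Wolff potentials}

If $z\ge0$ is an energy solution of $Lz=f\ge0$ in $B_{3r}(x)$ and $w$ is formed with $f$, then
\begin{equation}\label{KM}
c\int_0^{r}w(x,\rho)\frac{d\rho}\rho\le z(x)\le C\Big(\int_0^{2r}w(x,\rho)\frac{d\rho}\rho+\inf_{B_r(x)}z+\mathrm{Tail}\Big),
\end{equation}
where $\mathrm{Tail}^{p-1}=r^{sp}\int_{|y-x|>r}z^{p-1}|y-x|^{-n-sp}dy$ is absent if $s=1$. This is \cite[Theorem 1.6]{KM} for $s=1$. For $s<1$ it is \cite[Theorems 1.2 and 1.3]{KLL}, which extend \cite{KMS} to all $p>1$.

From the definition, $w(x,r)\le C\W(x,r)$, and $\W(x,r)\asymp\W(x',r')$ if $r\asymp r'$ and $|x-x'|\le Cr$. We use these facts without comment.

\begin{lemma}\label{lem:wolff}
Let $v$ be a potential of $\mu$.
\begin{enumerate}[\rm i)]
\item Every limit solution in $\Omega$ or $U$ with data $(\mu,\nu)$ is at most $C\W\mu$. Also $v-1\ge c\W\mu$ in $U_0$, and
$\Cp(U_0\cap\{\W\mu>\Lambda\})\le C\Lambda^{1-p}\mu(\Omega)$. These constants do not depend on $\mu$. In particular, $v\asymp\W\mu$ in $U$ and $|S|=0$.
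\item For balls centred at $x_0\in\Omega$, $r\le1$ and $\lambda=\W(x_0,r)$, we have $v\ge c\lambda$ in $B_r$, and
\begin{align}
\Cp(B_r\cap\{v>\Lambda\})&\le C\Lambda^{1-p}\mu(B_{2r})&&\text{if }\Lambda\ge C\lambda,\label{level}\\
\int_{B_\rho}v^{p-1}&\le C\rho^n\lambda^{p-1}&&\text{if }\rho\ge r.\label{tail}
\end{align}
\end{enumerate}
\end{lemma}

\begin{proof}
i) Let $f\in L^\infty_+(\Omega)$. The lower bound in \eqref{KM} with $r=6R$ gives $\Green_U(f)\ge c\W f$ in $U_0$. Apply the upper bound to $\Green_{10U}(f)\ge\Green_U(f)$. By \eqref{weak}, the infimum and the tail are at most $C\|f\|_{L^1}^{1/(p-1)}$, which is at most $C\W f$ in $U$. Thus $\Green_U(f)\le C\W f$.

These bounds pass to the limit because $\W\mu_j\to\W\mu$ in measure on $U$. Indeed, the integrals over $(\rho,\infty)$ converge pointwise. Those over $(0,\rho)$ are at most $C(\rho^{sp}\mathcal M\mu_j)^{1/(p-1)}$, where $\mathcal M$ is the Hardy--Littlewood maximal operator. The capacity bound now follows from \eqref{trunc} for $v-1$.

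ii) In $B_r$ we have $c\lambda\le\W\mu\le\W(\one_{B_{2r}}\mu)+C\lambda$, so i) gives the lower bound and \eqref{level}. Since $\mu(B_{2r})\le C\lambda^{p-1}r^\alpha$, we get $|B_r\cap\{v>\Lambda\}|\le Cr^n(\lambda/\Lambda)^{(p-1)n/\alpha}$. This proves \eqref{tail} for $\rho=r$, hence for $r\le\rho\le1$ as $\W(x_0,\cdot)$ decreases. For $\rho>1$, use $v^{p-1}\in L^1(U)$, $v=1$ outside $U$, and $\lambda\ge c$.
\end{proof}

\subsection{Bounds by capacity}

Given $v$, we always name the endpoints so that $v(x)\ge v(y)$. This is harmless, as the integrand of $\cE$ is symmetric. Put
\[
\beta=\frac{|Dv|}{v(x)},\qquad b=\frac{Dv}{v(y)},\qquad \pp=\beta|b|^{p-1}\ge\beta^p .
\]
The first part of the next lemma is the usual logarithmic estimate; compare \cite{DKP}.

\begin{lemma}\label{lem:picone}
Let $f\in L^\infty_+(\Omega)$, $v=1+\Green_U(f)$ and $E\subset U_0$. Then
\begin{equation}\label{log}
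\int_Efv^{1-p}+\int_{\{y\in E\}}\pp\,dm+\int_{E^*}\beta^p\,dm\le C\Cp(E).
\end{equation}
If $u=\Green_\Omega(f-\nu)\ge0$, where $\nu\in L^\infty_+(\Omega)$ vanishes on $\{u=0\}$, then also
\begin{equation}\label{trace}
\int_E\nu v^{1-p}\le C\Cp(E).
\end{equation}
The constant does not depend on $f$ or $\nu$.
\end{lemma}

By Fatou's lemma, the bounds for $\pp$ and $\beta$ hold for every potential $v$.

\begin{proof}
Choose $\zeta\in W^{s,p}_0(U)$ admissible for $E$ with $\cE(\zeta)\le C\Cp(E)$. If $s<1$, then $\beta\le1$ and
\[
a(Dv)D(\zeta^pv^{1-p})=\beta^{p-1}D(\zeta^p)-\zeta(y)^pb^{p-1}\big(1-(1-\beta)^{p-1}\big).
\]
Here $|D(\zeta^p)|\le C(\zeta(y)^{p-1}|D\zeta|+|D\zeta|^p)$. By Young's inequality, the right-hand side is at most $C|D\zeta|^p-c\,\zeta(y)^p\pp$. For $s=1$ the chain rule gives the same bound. Thus
\begin{equation}\label{log2}
\int f\zeta^pv^{1-p}+\int\zeta(y)^p\pp\,dm\le C\cE(\zeta).
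\end{equation}
Since $\zeta(x)^p\beta^p\le C(\zeta(y)^p\pp+|D\zeta|^p)$, \eqref{log} follows.

Next let $t=u/v\in[0,1]$ and $\varphi=\zeta^pv^{1-p}(1+t)$. By \eqref{kato}, $\int\nu\varphi\le\int f\varphi-\cE(u,\varphi)$. In view of \eqref{log2}, it suffices to show
\begin{equation}\label{pointw}
-a(Du)\cdot D\varphi\le C\big(\zeta(y)^p\pp+|D\zeta|^p\big).
\end{equation}
If $s<1$ and $b>1$, then $|Du|\le v(x)$ bounds the left-hand side by $2\zeta(x)^p+2(1+b)^{p-1}\zeta(y)^p$, which is enough. Otherwise $|b|^p\le2\pp$. Put $\xi=Du/v(y)=Dt+t(x)b$. Then
\[
v(y)^{p-1}D\varphi=\zeta(y)^p\xi+O\big(\zeta(y)^p|b|+|D(\zeta^p)|\big),
\]
and $|\xi|\le2$ if $s<1$. Hence
\[
a(Du)\cdot D\varphi\ge\zeta(y)^p|\xi|^p-C|\zeta(y)\xi|^{p-1}\big(\zeta(y)|b|+|D\zeta|\big)-C|D\zeta|^p,
\]
and Young's inequality gives \eqref{pointw}.
\end{proof}

\subsection{The weight in the test}

Let $J(x,r)=r^{-\alpha}(\W(x,r)/w(x,r))^{p-2}$, so that $\cT_V(x)=\int_0^1\Cp_V(B_r(x))J(x,r)\,dr/r$. This is a Borel function of $x$, since the left-continuous version in $r$ of $\Cp_V(B_r(x))$ is lower semicontinuous. The weight comes from the identity
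\begin{equation}\label{chain}
\W(x,r)^{p-1}=(p-1)\int_r^\infty\W(x,\rho)^{p-2}w(x,\rho)\frac{d\rho}\rho .
\end{equation}
Dyadic expansions of this kind are familiar from \cite{COV}.

\begin{lemma}\label{lem:fubini}
\begin{enumerate}[\rm i)]
\item If $\sigma\ge0$ is a measure on $\Omega$ with $\int(\W\mu)^{p-1}d\sigma<\infty$, then $\int_0^1\sigma(B_{2r}(x))J(x,r)\,dr/r<\infty$ for $\mu$-a.e.\ $x$.
\item Let $K\subset A\subset S$, with $K$ compact and $A$ Borel. Suppose that $\mu(A\cap B_r(x))\ge\frac12\mu(B_r(x))$ for $x\in K$ and $r\le r_0$. If $d=\dist(y,K)>0$ is small enough, then
\[
\W(y,d)^{p-1}\le C\int_0^{r_0}\int_{A\cap B_r(y)}J(x,r)\,d\mu(x)\frac{dr}r ,
\]
with $C$ independent of $r_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) By Fubini's theorem and \eqref{chain}, it is enough to check that
\[
r^{-\alpha}\int_{B_{2r}(y)}w(x,r)^{2-p}\,d\mu(x)\le Cw(y,3r).
\]
If $p\le2$, use $w(x,r)\le Cw(y,3r)$. If $p>2$, split $B_{2r}(y)$ into boundedly many sets $P$ of diameter less than $r$, and use $\mu(B_r(x))\ge\mu(P)$ for $x\in P$.

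ii) Let $x_0\in K$ be nearest to $y$, and write $w(r)$, $\W(r)$ for the values at $x_0$. Let $I(r)$ be the inner integral and $2d\le r\le r_0$. The set $A\cap B_{r/2}(x_0)$ lies in $B_r(y)$ and has measure at least $cr^\alpha w(r/2)^{p-1}$. On it, $cw(r/2)\le w(x,r)\le Cw(2r)$. Distinguishing whether or not $w(r/2)\ge\delta w(2r)$, we find
\[
\W(r/2)^{p-2}w(r/2)\le C_\delta I(r)+C\delta\,\W(2r)^{p-2}w(2r).
\]
Integrating with the help of \eqref{chain},
\[
\W(d)^{p-1}-\W(r_0/2)^{p-1}\le C_\delta\int_0^{r_0}I(r)\frac{dr}r+C\delta\,\W(d)^{p-1}.
\]
Fix $\delta$ with $C\delta\le1/4$. By Dini's theorem, $\W(\cdot,d)\to\infty$ uniformly on $K$ as $d\to0$. So $\W(r_0/2)^{p-1}$ can be absorbed as well.
\end{proof}

\section{Quotients of solutions}

\begin{theorem}\label{thm:fatou}
Let $v$ be a potential of $\mu$. Let $u\ge0$ be a limit solution, in $\Omega$ or in $U$, with data $(\mu',\nu)$, where $\mu'\le\mu$. Let $h$ be the density of the absolutely continuous part of $\mu'-\nu$ with respect to $\mu$. Then, for $\mu$-a.e.\ $x_0\in S$, we have $h(x_0)\ge0$ and:
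\begin{enumerate}[\rm i)]
\item the mean of $u/v$ over $B_r(x_0)$ tends to $h(x_0)^{1/(p-1)}$ as $r\to0$;
\item for every $\ee>0$, the set $\{|u/v-h(x_0)^{1/(p-1)}|>\ee\}$ is $\mu$-thin at $x_0$.
\end{enumerate}
\end{theorem}

Throughout this section $t=u/v$, and $t_B$ is its mean over $B$. By Lemma~\ref{lem:wolff}, $0\le t\le N$ for a constant $N$. We need three lemmas.

\subsection{The energy of the quotient}

\begin{lemma}\label{lem:energy}
Let $Q=|Dt|^p\min(1,|Dt|/\beta)$, with $Q=|Dt|^p$ where $\beta=0$. Then
\[
\int v(x)^{p-1}Q\,dm<\infty .
\]
\end{lemma}

\begin{proof}
Let $u_j\to u$ and $v_j\to v$ be the approximations, $t_j=u_j/v_j$, and $\tau_j=\min((t_j)_+,N+1)$. The data are bounded in $L^1$, so
\[
\cE(u_j,\tau_j)-\cE(v_j,\tau_j^p/p)\le C .
\]
If $s=1$, the integrand is $[a(t_jDv_j+v_jDt_j)-a(t_jDv_j)]\cdot D\tau_j\ge0$. If $s<1$, it is
\[
\int_{\tau_j(y)}^{\tau_j(x)}\big[a(Du_j)-a(\theta Dv_j)\big]\,d\theta .
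\]
This too is nonnegative, because both terms on the right of
\[
Du_j-\theta Dv_j=v_j(x)(t_j(x)-\theta)+v_j(y)(\theta-t_j(y))
\]
have the sign of $Dt_j$. By Fatou's lemma, the same expressions formed with $u$, $v$ and $t$ are integrable. (For $s=1$, note that $Dt=0$ a.e.\ on $\{t=0\}$.)

For every $p>1$,
\[
(a(\xi+z)-a(\xi))\cdot z\ge c|z|^2(|\xi|+|z|)^{p-2}\ge c|z|^p\min(1,|z|/|\xi|).
\]
If $s=1$, take $\xi=tDv$ and $z=vDt$. If $s<1$, take $\xi=\theta Dv$ and $z=Du-\theta Dv$, and observe that $|z|\ge v(x)|Dt|/2$ on half of the interval of integration. In both cases $|\xi|\le Nv(x)\beta$, so the integrand is at least $cv(x)^{p-1}Q$.
\end{proof}

Define measures on $\R^n$ by
\[
\sigma(E)=\int(\one_E(x)+\one_E(y))\,Q\,dm,\qquad \mathsf e=v^{p-1}\sigma .
\]
Both are finite and absolutely continuous with respect to Lebesgue measure. For $0<\delta\le1$ we have $|Dt|^p\le\delta^p\beta^p+Q/\delta$. Using \eqref{log} and optimizing in $\delta$, we obtain for $E\subset U_0$
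\begin{equation}\label{Dt}
\int_{E^*}|Dt|^p\,dm\le C\gamma\,\big(\sigma(E)/\gamma\big)^{\frac p{p+1}}
\qquad\text{if }\Cp(E)\le\gamma,\ \sigma(E)\le\gamma .
\end{equation}
In particular, $t\in W^{s,p}(U_0)$. For $s=1$, weak differentiability follows by approximating $t$ with $t\min(1,(2-v/k)_+)$, whose gradient is at most $C(|Dt|+\beta)$.

\subsection{Oscillation in capacity}

\begin{lemma}\label{lem:osc}
Let $B$ be a ball of radius $r$ with $2B\subset\Omega$, and suppose that $\omega:=(\sigma(2B)/r^\alpha)^{1/(p+1)}\le1$. Then
\begin{equation}\label{poinc}
\int_{2B}|t-t_{2B}|^p\le C\omega^pr^n .
\end{equation}
For each $\ee\in(0,1)$ there are $c_\ee,C_\ee>0$ such that, if $\omega\le c_\ee$,
\[
\Cp(B\cap\{|t-t_{2B}|>\ee\})\le C_\ee\,\sigma(2B).
\]
\end{lemma}

\begin{proof}
Poincar\'e's inequality and \eqref{Dt} give \eqref{poinc}. For the second claim we use a De Giorgi iteration with adapted levels, as in \cite{KM}. Let $\eta\in C_c^\infty(2B)$ be a cut-off equal to $1$ in $B$. Put $z=|t-t_{2B}|-N(1-\eta)$ and $E_\tau=\{z>\tau\}\subset2B$ for $\tau>0$. The function $\min(1,(z-\tau)_+/d)$ shows that
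\begin{equation}\label{step}
\Cp(E_{\tau+d})\le Cd^{-p}\Big(\int_{E_\tau^*}|Dt|^p\,dm+r^{-sp}|E_\tau|\Big).
\end{equation}
Taking $\tau=d=\ee/4$ and using \eqref{Dt} and \eqref{poinc}, we get $\Cp(E_{\ee/2})\le\gamma_0:=C\ee^{-2p}\omega^pr^\alpha$.

We may assume $\omega>0$. Let $\gamma_i=2^{-i}\gamma_0$. If $\Cp(E_\tau)\le\gamma_i$ and $\sigma(2B)\le\gamma_i$, then \eqref{step}, \eqref{Dt} and \eqref{cutoff} give $\Cp(E_{\tau+d_i})\le\gamma_{i+1}$, where
\[
d_i=C\Big[\big(\sigma(2B)/\gamma_i\big)^{\frac1{p+1}}+\big(\gamma_i/r^\alpha\big)^{s/\alpha}\Big].
\]
Iterate as long as $\gamma_i>C_\ee\sigma(2B)$. Both terms form geometric sequences, so the $d_i$ that are used add up to at most $C[C_\ee^{-1/(p+1)}+(\gamma_0/r^\alpha)^{s/\alpha}]$. This is less than $\ee/2$ if $C_\ee$ is large and $c_\ee$ is small. Thus $\Cp(E_\ee)\le C_\ee\sigma(2B)$.
\end{proof}

\subsection{Test functions that vanish where $v$ is large}

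\begin{lemma}\label{lem:renorm}
Let $H:\R\to[0,1]$ be Lipschitz and vanish on $[\Lambda,\infty)$. Then
\[
|\cE(u,\eta H(v))|\le\int_{\Omega\setminus S}\eta\,d(\mu'+\nu)\qquad\text{for }0\le\eta\in C_c^\infty(\Omega),
\]
and the integral on the left converges absolutely.
\end{lemma}

\begin{proof}
The function $D(\eta H(v))$ belongs to $L^p(m)$ and vanishes a.e.\ where $v(y)\ge\Lambda$. Split the rest of $X$ into $X_1$, where $v(x)\le2\Lambda$, and $X_2$, where $v(x)>2\Lambda$. The set $X_2$ is empty if $s=1$. On $X_1$, $Du=DT_{2N\Lambda}u$. On $X_2$, $|Du|\le2N|Dv|$ and $|DT_{2\Lambda}v|\ge\Lambda$. By \eqref{trunc},
\begin{equation}\label{split}
a(Du)\in L^{p/(p-1)}(X_1),\qquad a(Du)\in L^1(X_2).
\end{equation}
This gives absolute convergence.

By \eqref{kato} and Lemma~\ref{lem:compact}, $\cE(T_ku,\varphi)\ge-\int\varphi\,d\nu$ for $0\le\varphi\in C_c^\infty(\Omega)$. By mollification, $\cE(T_ku,\psi)\ge-\int\eta\,d\nu$ whenever $\psi\in W^{s,p}(\R^n)$ and $0\le\psi\le\eta$. Take $\psi=\eta H(v)$ and $\psi=\eta-\eta H(v)$, and let $k\to\infty$ by dominated convergence. Since $\cE(u,\eta)=\int\eta\,d(\mu'-\nu)$,
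\[
-\int\eta\,d\nu\le\cE(u,\eta H(v))\le\int\eta\,d\mu' .
\]
So $\eta\mapsto\cE(u,\eta H(v))$ is a measure lying between $-\nu$ and $\mu'$.

It remains to see that this measure vanishes on each compact $K\subset S\cap\Omega$. The open sets $U_0\cap\{\W\mu>k\}$ contain $K$, and their capacities tend to zero. Cutting off and mollifying, we obtain $\eta_i\in C_c^\infty(\Omega)$ with $0\le\eta_i\le1$, $\eta_i\to\one_K$ everywhere, and $\cE(\eta_i)\to0$. As $|K|=0$, the functions $\eta_iH(v)$ tend to zero boundedly a.e.\ and in energy. By \eqref{split}, $\cE(u,\eta_iH(v))\to0$.
\end{proof}

\subsection{Identification of the limit}

\begin{proof}[Proof of Theorem~\ref{thm:fatou}]
Since $\mathsf e(S)=0$, Besicovitch's differentiation theorem shows that, for $\mu$-a.e.\ $x_0\in S$ and balls centred at $x_0$,
\begin{equation}\label{density}
|\mu'-\nu-h(x_0)\mu|(B_r)+(\mu+\nu)(B_r\setminus S)+\mathsf e(B_r)=o(\mu(B_r))
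\end{equation}
as $r\to0$. Fix such a point. Because $v\ge c\W(x_0,r)$ in $B_r$,
\begin{equation}\label{smallsigma}
\frac{\sigma(B_r)}{r^\alpha}=o(1)\Big(\frac{w(x_0,r)}{\W(x_0,r)}\Big)^{p-1}=o(1).
\end{equation}

\textbf{Step 1. Doubling balls.} Let $r\to0$ along radii for which $B=B_r$ satisfies $M:=\mu(4B)\le2^{p-1}8^\alpha\mu(\frac12B)$. We claim that $a(t_{4B})\to h(x_0)$.

Fix $\ee\in(0,1)$ and a large number $\Gamma$. Put $\lambda=\W(x_0,r)$ and $\Lambda=\Gamma\lambda$. By Lemma~\ref{lem:osc}, the set $F=2B\cap\{|t-t_{4B}|>\ee\}$ satisfies
\begin{equation}\label{capF}
\Cp(F)=o(M\lambda^{1-p}).
\end{equation}
Let $\eta\in C_c^\infty(B)$ be a cut-off equal to $1$ in $\frac12B$, and define
\[
\Phi=\min\big(1,(v/\Lambda-1)_+\big),\qquad \theta_\pm=t_{4B}\pm2\ee,\qquad Y=\pm\big(a(Du)-a(\theta_\pm Dv)\big).
\]
Lemma~\ref{lem:renorm} applies to both $u$ and $v-1$, with $H(v)=1-\Phi$. Together with \eqref{density} it gives
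\begin{equation}\label{flux}
\int Y\cdot D(\eta\Phi)\,dm=\pm\big(h(x_0)-a(\theta_\pm)\big)\int\eta\,d\mu+o(M).
\end{equation}
We show that, for either sign, the left-hand side is at most $C\Gamma^{-\vartheta}M+o(M)$. We shall use
\[
Du=t(y)Dv+v(x)Dt,\qquad D(\eta\Phi)=\Phi(y)D\eta+\eta(x)D\Phi .
\]
The first identity gives $|Y|\le Cv(x)^{p-1}(|Dt|+\beta)^{p-1}$.

For $k\ge0$ let $E_k=2B\cap\{2^k\Lambda<v\le2^{k+1}\Lambda\}$ and $\gamma_k=M(2^k\Lambda)^{1-p}$. Then $\gamma_k\le Cr^\alpha(2^k\Gamma)^{1-p}$. By \eqref{level} and \eqref{density}, $\Cp(E_k)+\sigma(E_k)\le C\gamma_k$. So \eqref{log}, \eqref{Dt} and \eqref{cutoff} yield
\begin{equation}\label{Ek}
\int_{E_k^*}(|Dt|+\beta)^p\,dm\le C\gamma_k,\qquad r^{-sp}|E_k|\le C\gamma_k(2^k\Gamma)^{-p\vartheta}.
\end{equation}

Pairs with an endpoint outside $2B$ matter only if $s<1$, and then $|Y|\le Cv(x)^{p-1}$. By \eqref{tail} and \eqref{Ek}, they contribute at most
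\[
Cr^{-sp}\int_{B\cap\{v>\Lambda\}}(v^{p-1}+\lambda^{p-1})\le C\Gamma^{-p\vartheta}M .
\]
From now on both endpoints are in $2B$. If $\Phi(y)\ne0$, then $x$ lies in some $E_k$. By H\"older's inequality, \eqref{cutoff} and \eqref{Ek}, the term $\Phi(y)D\eta$ contributes at most
\[
C\sum_k(2^k\Lambda)^{p-1}\gamma_k(2^k\Gamma)^{-\vartheta}\le C\Gamma^{-\vartheta}M .
\]

For the term $\eta(x)D\Phi$, note that $D\Phi$ is a nonnegative multiple of $Dv$, that $|D\Phi|\le4\beta$, and that $D\Phi=0$ unless $v(y)\le2\Lambda$. By uniform continuity there is $\delta=\delta(\ee)\in(0,1)$ such that
\begin{equation}\label{delta}
a(\tau-\ee)\le a(\tau e+z)\cdot e\le a(\tau+\ee)\qquad\text{for }0\le\tau\le N,\ |e|=1,\ |z|\le\delta .
\end{equation}
There are three cases.
\begin{itemize}
\item Where $|Dt|>\delta\beta$, we have $|Y||D\Phi|\le C_\delta v(x)^{p-1}Q$. The contribution is at most $C_\delta\mathsf e(B)=o(M)$.
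\item Where $|Dt|\le\delta\beta$ and $y\in F$, we have $|Y||D\Phi|\le C\Lambda^{p-1}\pp$. By \eqref{log} and \eqref{capF}, the contribution is $\Gamma^{p-1}o(M)$.
\item Where $|Dt|\le\delta\beta$ and $y\notin F$, we have $|Du-t(y)Dv|\le\delta|Dv|$ and $|t(y)-t_{4B}|\le\ee$. Then \eqref{delta} gives $Y\cdot Dv\le0$, so the contribution is nonpositive.
\end{itemize}
This proves the bound. Since $\int\eta\,d\mu\ge cM$, \eqref{flux} becomes
\[
a(t_{4B}-2\ee)-C\Gamma^{-\vartheta}-o(1)\le h(x_0)\le a(t_{4B}+2\ee)+C\Gamma^{-\vartheta}+o(1).
\]
As $\Gamma$ and $\ee$ are arbitrary, the claim follows.

\textbf{Step 2. All balls.} Let $r_k=8^{-k}$, $w_k=w(x_0,r_k)$ and $\omega_k=w_k/\W(x_0,r_k)\le C$. If $w_{k+1}\ge w_k/2$, Step 1 applies with $4B=B_{r_k}$. There are infinitely many such indices, because $x_0\in S$ means that $\sum w_k=\infty$. In particular $h(x_0)\ge0$. For every other index, $\omega_{k+1}\le\omega_k/2$. By \eqref{poinc} and \eqref{smallsigma},
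\[
|t_{B_\rho}-t_{B_{r_k}}|\le o(1)\,\omega_k^{\frac{p-1}{p+1}}\qquad\text{for }r_{k+1}\le\rho\le r_k .
\]
Summing a geometric series, we see that the means change by $o(1)$ between consecutive indices of the first kind. This proves i).

\textbf{Step 3. Thinness.} By i), \eqref{smallsigma} and Lemma~\ref{lem:osc}, for small $r$
\[
\Cp\big(B_r\cap\{|t-h(x_0)^{1/(p-1)}|>2\ee\}\big)\le C_\ee\,\sigma(B_{2r}).
\]
Since $\int_\Omega(\W\mu)^{p-1}d\sigma\le C\mathsf e(\Omega)<\infty$, Lemma~\ref{lem:fubini}\,i) gives ii).
\end{proof}

\section{Solvability. Formula for the reduced measure}

\subsection{The approximating sequence}

We follow the truncation scheme of \cite{BMP,GV}. Let $g_k=\min(g,k)$ and $\mu_j=\one_\Omega(\phi_j*\mu)$, where $\phi_j\ge0$ are mollifiers. Convex minimization gives a unique solution $u_{k,j}\in W_0^{s,p}(\Omega)$ of
\[
Lu+g_k(x,u)=\mu_j .
\]
It is nonnegative and nonincreasing in $k$. By Lemma~\ref{lem:compact}, along a subsequence in $j$ we have $u_{k,j}\to u_k$ a.e.\ for all $k$. Then $u_k\searrow\ulim$ for some $\ulim\ge0$. This is the candidate solution, or CSOLA, in the terminology of \cite{GV}.

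\begin{theorem}\label{thm:main}
Assume {\rm(g1)} and {\rm(g2)}. Define $\Theta$ by \eqref{Theta}, with any potential $v$ of $\mu$, and let $\mu_r=\Theta^{p-1}\mu$.
\begin{enumerate}[\rm i)]
\item A measure $0\le\mu'\le\mu$ is good if and only if $\mu'\le\mu_r$. In particular, \eqref{P} has a solution if and only if
\[
\cT_{V_\theta}(x)<\infty\qquad\text{for all }\theta\in(0,1)\text{ and $\mu$-a.e.\ }x\in S .
\]
\item For every CSOLA, $g_k(\cdot,u_k)\rightharpoonup g(\cdot,\ulim)+(\mu-\mu_r)$, and $L\ulim+g(x,\ulim)=\mu_r$ in the sense of distributions in $\Omega$. If $\mu$ is good, the convergence holds in $L^1(\Omega)$ and $\ulim$ is a solution of \eqref{P}.
\end{enumerate}
\end{theorem}

\subsection{The defect measure}

Run the same scheme for a measure $0\le\mu'\le\mu$, and write $u'_k\searrow\ulim'$ and $\nu'_k=g_k(\cdot,u_k')$. Then $\|\nu'_k\|_{L^1}\le\mu'(\Omega)$ and $\nu'_k\to g(\cdot,\ulim')$ a.e. By Fatou's lemma, along a subsequence
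\[
\nu'_k\rightharpoonup g(\cdot,\ulim')+\kappa'
\]
with a measure $\kappa'\ge0$ on $\overline\Omega$, the \emph{defect}. A diagonal argument shows that $\ulim'$ is a limit solution with data $(\mu',g(\cdot,\ulim')+\kappa')$. If $\kappa'=0$, then $\nu'_k$ converges in $L^1$ and $\mu'$ is good.

Whenever several measures are compared, we pass to common subsequences. This does not alter limits already taken. If $\mu''\le\mu'$, the comparison principle and the usual $L^1$ contraction for energy solutions give $\nu''_k\le\nu'_k$ and $\|\nu'_k-\nu''_k\|_{L^1}\le\|\mu'-\mu''\|$. Hence
\begin{equation}\label{contr}
\ulim''\le\ulim',\qquad\kappa''\le\kappa',\qquad\|\kappa'-\kappa''\|\le\|\mu'-\mu''\|.
\end{equation}
Also, \eqref{trace}, Lemma~\ref{lem:wolff} and Fatou's lemma give, uniformly in $k$,
\begin{equation}\label{trace2}
\int_F\nu'_k\,(1+\W\mu')^{1-p}\le C\Cp(F),\qquad F\subset\Omega .
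\end{equation}

\begin{lemma}\label{lem:defect}
We have $\kappa'\le\one_S\,\mu'$.
\end{lemma}

\begin{proof}
First, the defect vanishes on any open set $O$ where $\W\mu'$ is bounded. Indeed, there $\nu'_k\le g(\cdot,C)$, while $\int_{F\cap O}\nu'_k\le C\Cp(F)$ by \eqref{trace2}. By (g2), the sequence $\nu'_k$ is uniformly integrable in $O$.

Now let $K$ be compact, let $O\supset K$ be open, and put $K_i=K\cap\{\W\mu\le i\}$, a compact set. Comparing balls around any point with balls around a nearest point of $K_i$, we get $\W(\one_{K_i}\mu)\le Ci$ everywhere. So the Wolff potential of $\mu''=\one_{K_i\cup O^c}\,\mu'$ is bounded near $K$, and $\kappa''(K)=0$. By \eqref{contr}, $\kappa'(K)\le\mu'(O\setminus K_i)$. Letting $O\downarrow K$ and $i\to\infty$ gives $\kappa'(K)\le\mu'(K\cap S)$.
\end{proof}

\begin{lemma}\label{lem:noconc}
Let $v=\lim(1+\Green_U(\mu_j))$ along the subsequence used in the scheme, and let $0<\theta<1$. Every Borel set of positive $\mu$-measure contained in $S\cap\{\cT_{V_\theta}<\infty\}$ has a compact subset $K$, with $\mu(K)>0$, such that $\mu'=\theta^{p-1}\one_K\mu$ has no defect.
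\end{lemma}

\begin{proof}
Pass to a subset $A\subset\Omega$ of positive measure on which $\cT_{V_\theta}$ is bounded. By the density theorem and Egorov's theorem, there is a compact $K\subset A$ of positive measure which satisfies the hypothesis of Lemma~\ref{lem:fubini}\,ii) for all small $r_0$. Put
\[
d=\dist(\cdot,K),\qquad K_\rho=\{0<d<\rho\},\qquad \ell(y)=\W(y,d(y)).
\]
The defect is carried by $K$, by Lemma~\ref{lem:defect}, and $|K|=0$. So it suffices to prove that $\sup_k\int_{K_\rho}\nu'_k\to0$ as $\rho\to0$.

Since $\mu'$ is carried by $K$, we have $1+\W\mu'\le C\ell$ in $\Omega$. By comparison and homogeneity, $u'_k\le\theta v$. Thus
\begin{equation}\label{two}
\int_F\nu'_k\,\ell^{1-p}\le C\Cp(F),\qquad \nu'_k\le V_\theta\,v^{p-1}.
\end{equation}
Let $E=\{v>C_1\ell\}$, where $C_1$ is a large constant.

Take a Whitney covering of $K_\rho$ by balls $B_i$ with centres $y_i\in K_\rho$ and radii $d(y_i)/10$, such that the balls $2B_i$ have bounded overlap. On $B_i$ we have $\ell\asymp\ell(y_i)$. If $C_1$ is large, \eqref{level} gives $\Cp(E\cap B_i)\le C\ell(y_i)^{1-p}\mu(2B_i)$. By \eqref{two},
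\[
\int_{K_\rho\cap E}\nu'_k\le C\sum_i\mu(2B_i)\le C\mu(K_{2\rho})\to0\qquad\text{as }\rho\to0 .
\]

Outside $E$ we have $\nu'_k\ell^{1-p}\le CV_\theta$. Combined with the first bound in \eqref{two}, this yields
\[
\int_{B\setminus E}\nu'_k\,\ell^{1-p}\le C\Cp_{V_\theta}(B)\qquad\text{for every ball }B .
\]
Fix a small $r_0$. For small $\rho$, Lemma~\ref{lem:fubini}\,ii) and Fubini's theorem now give
\[
\int_{K_\rho\setminus E}\nu'_k\le C\int_A\int_0^{r_0}\Cp_{V_\theta}(B_r(x))\,J(x,r)\frac{dr}r\,d\mu(x).
\]
The right-hand side does not depend on $k$. It tends to zero with $r_0$, because $\cT_{V_\theta}$ is bounded on $A$.
\end{proof}

\subsection{Necessity and sufficiency}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Step 1. The choice of $v$ is irrelevant.} Let $\tilde v$ be another potential. Apply Theorem~\ref{thm:fatou} to $u=\tilde v-1$, and recall that $v\to\infty$ at each point of $S$. It follows that $\{|\tilde v/v-1|>\ee\}$ is $\mu$-thin at $\mu$-a.e.\ point of $S$, for every $\ee\in(0,\frac12)$. Outside this set, $\tilde V_\theta\le CV_{(1+\ee)\theta}$. Hence $\tilde\Theta\ge\Theta$ $\mu$-a.e., and equality holds by symmetry. So we may take $v$ as in Lemma~\ref{lem:noconc}.

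\textbf{Step 2. Necessity.} Let $u$ and $h$ be as in Theorem~\ref{thm:fatou}, and suppose that $g(\cdot,u)\in L^1(\Omega)$. Note that $h\le1$. We claim that
\begin{equation}\label{nec}
h\le\Theta^{p-1}\qquad\mu\text{-a.e.\ on }S .
\end{equation}
By the monotonicity of $g$, for balls $B\subset\Omega$,
\[
\Cp_{V_\theta}(B)\le\Cp(B\cap\{u<\theta v\})+\int_Bg(y,u)\,v^{1-p}\,dy .
\]
For $\mu$-a.e.\ $x\in S$ and every $\theta$ with $\theta^{p-1}<h(x)$, the first term makes a finite contribution to \eqref{test}, by Theorem~\ref{thm:fatou}\,ii). So does the second, by Lemma~\ref{lem:fubini}\,i). This proves \eqref{nec}.

If $\mu'=f\mu$, $0\le f\le1$, is good and $u$ is a solution, then $h=f$ on $S$ because $|S|=0$. Thus $\mu'\le\mu_r$.

\textbf{Step 3. Computation of the defect.} Let $\mu'=f\mu$ with any $0\le f\le1$. By Lemma~\ref{lem:defect}, $\mu'-\kappa'=h\mu$, where $0\le h\le f$ and $h=f$ off $S$. On $S$, $h$ is the density that Theorem~\ref{thm:fatou} attaches to $\ulim'$. By \eqref{nec}, $h\le\min(f,\Theta^{p-1})$.

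Suppose that this inequality is strict on a set of positive measure. Then, for some $\theta\in(0,1)$, the set
\[
S\cap\{h<\theta^{p-1}<\min(f,\Theta^{p-1})\}
\]
has positive measure, and $\cT_{V_\theta}$ is finite on it. Take a subset $K$ as in Lemma~\ref{lem:noconc}, and let $\mu''=\theta^{p-1}\one_K\mu\le\mu'$. Then $\ulim''$ is a limit solution with data $(\mu'',g(\cdot,\ulim''))$. By Theorem~\ref{thm:fatou}\,i), at $\mu$-a.e.\ point of $K$ the means of $\ulim''/v$ tend to $\theta$, while those of $\ulim'/v$ tend to $h^{1/(p-1)}<\theta$. This contradicts $\ulim''\le\ulim'$. Therefore
\[
\kappa'=(f-\Theta^{p-1})_+\,\mu .
\]

If $\mu'\le\mu_r$, then $\kappa'=0$ and $\mu'$ is good, which completes i). The case $f=1$ gives ii), by Lemma~\ref{lem:compact}. The whole sequence in $k$ converges, since the defect does not depend on the subsequence.
\end{proof}

\begin{remark}
A bounded change of $v$ does not affect $\Theta$, because $v\to\infty$ at points of $S$. So for $L=(-\Delta)^s$ one may use the Riesz potential $c_{n,s}|\cdot|^{2s-n}*\mu$ in \eqref{Theta}. For example, if $\mu=\delta_0$ and $g=e^{-q|x|^{2s-n}}(e^u-1)$ for $u\ge0$, with $q>0$, then $\Theta(0)=\min(1,q/c_{n,s})$. Thus $\Theta$ can take intermediate values, and for general $g$ it is not enough to know $v$ up to a constant factor.
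\end{remark}

\section{Singular potentials. The set $Z$}

\subsection{Doubling absorptions}

\begin{corollary}\label{cor:doubling}
Assume in addition that $g(x,2\tau)\le Cg(x,\tau)$ for $\tau\ge1$. Put
\[
V=\frac{g(\cdot,\W\mu)}{(\W\mu)^{p-1}},\qquad Z_\mu=\{x\in S:\cT_V(x)=\infty\}.
\]
Then $\mu_r=\one_{\Omega\setminus Z_\mu}\,\mu$, and $\mu$ is good if and only if $\mu(Z_\mu)=0$. In particular, the good measures are the same for all operators $L$ with given $s$ and $p$.
\end{corollary}

\begin{proof}
Since $v\asymp\W\mu$, for each $\theta$ we have $V_\theta\asymp V$ near every point of $S$. The capacities of different operators with the same $s$ and $p$ are comparable.
\end{proof}

From now on $g(x,u)=V(x)u_+^{p-1}$, so the function $V$ of the corollary is the potential itself. For $\mu=\delta_x$ the ratio $\W(x,r)/w(x,r)$ is constant. Hence the set of points whose Dirac mass is not good is
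\begin{equation}\label{Z}
Z=\Big\{x\in\Omega:\int_0^1\frac{\Cp_V(B_r(x))}{r^{n-sp}}\frac{dr}r=\infty\Big\}.
\end{equation}
If $p=2$, then $Z_\mu\cap\Omega=Z\cap S$ for every $\mu$.

\begin{remark}\label{rem:hardy}
Suppose that $\int_FV\le C\Cp(F)$ for all $F$. By Hardy's inequality, this holds if $V(y)\le C|y-x|^{-sp}$. Then $\Cp_V(B)\asymp\int_BV$, so $x\notin Z$ if and only if $V(y)|x-y|^{sp-n}$ is integrable near $x$. For $p=2$ this is the criterion of \cite[Theorem 10.2]{GV}.

The necessity part of that criterion does require some such extra hypothesis, even for an isolated singularity. Let $|e|=1$, and let $V$ equal a constant $c_i$ on the ball of centre $x+2^{-i}e$ and radius $4^{-i}$, for large $i$, and vanish elsewhere. Then $\Cp_V(B_r(x))\le Cr^{2\alpha}$, so $x\notin Z$ however large the $c_i$ are.
\end{remark}

\subsection{Dirac masses do not decide solvability if $p\ne2$}

\begin{theorem}\label{thm:noZ}
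Let $p\ne2$. There are $0\le V\in L^1(\Omega)$ and a measure $\mu\neq0$ with the following properties.
\begin{enumerate}[\rm i)]
\item If $p>2$, then $Z=\emptyset$ and yet $\mu_r=0$.
\item If $p<2$, then $\mu$ is good although it is carried by $Z$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $K\subset\Omega$ be a self-similar Cantor set of dimension $\alpha$. Its natural measure $\mu$ satisfies $\mu(B_r(x))\asymp r^\alpha$ for $x\in K$ and small $r$. Then $S=K$, and on $K$ we have $w\asymp1$ and $\W(x,r)\asymp|\log r|$. With $d=\dist(\cdot,K)$, a small $d_0$ and $q>1$, put
\[
f_q=d^{-sp}|\log d|^{-q}\,\one_{\{0<d<d_0\}} .
\]
For $x\in K$ and $\rho\le r$ we have $|B_r(x)\cap\{d<\rho\}|\asymp r^\alpha\rho^{sp}$. Hence $f_q\in L^1(\Omega)$ and
\begin{equation}\label{mass}
\int_{B_r(x)}f_q\asymp r^\alpha|\log r|^{1-q}.
\end{equation}
For $1<q<p$ this gives $(\W f_q)^{p-1}\le C|\log d|^{p-q}$ on $\{d<d_0\}$. Apply the first bound in \eqref{log} to $\min(f_q,j)$, use Lemma~\ref{lem:wolff}, and let $j\to\infty$. We obtain $\int_Ff_p\le C\Cp(F)$ for all $F$.

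Now take $V=f_q$ with $q=\max(p,2)$. Then $V\le f_p$, so $\Cp_V(B_r(x))$ is comparable to \eqref{mass}, as in Remark~\ref{rem:hardy}. At $x\in K$, the tests for $\delta_x$ and for $\mu$ are respectively
\[
\int_0|\log r|^{1-q}\frac{dr}r\qquad\text{and}\qquad\int_0|\log r|^{p-1-q}\frac{dr}r .
\]
The first converges exactly when $q>2$, that is, when $p>2$. The second converges exactly when $q>p$, that is, when $p<2$. Points outside $K$ are not in $Z$, since $V$ is bounded near them. Corollary~\ref{cor:doubling} gives both statements.
\end{proof}

\section{Extensions and open problems}

The following questions are not settled here.

\begin{itemize}
\item \emph{Signed data.} Lemma~\ref{lem:renorm} uses $u\ge0$. We expect the test to apply to $\mu_+$ and $\mu_-$ separately.
\item \emph{The borderline case $sp=n$.} It includes the planar problem of \cite{Va}, and calls for relative capacities in \eqref{test}.
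\item \emph{Potentials violating {\rm(g2)}.} Mass can then be lost on a set of positive capacity, and the obstruction is no longer local \cite{OP}.
\item \emph{Other operators.} Lemma~\ref{lem:energy} uses the exact homogeneity of $L$. We do not know whether Theorem~\ref{thm:fatou} has an analogue for operators of Orlicz growth or for parabolic equations.
\end{itemize}

\end{document}
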